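\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\GG}{\Gamma}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vv}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\pp}{\partial}
\newcommand{\dd}{\,\mathrm d}

\title{\bf Intrinsic Log-Sobolev and HWI Inequalities under the Generalized Curvature Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The derivative inequalities that F.-Y. Wang obtained from his generalized curvature condition contain auxiliary square fields. He asked whether the semigroup log-Sobolev and HWI inequalities hold without them. We answer this question with no dimension bound. The intrinsic semigroup log-Sobolev inequality holds when the auxiliary field comes from symmetries of the generator. For general non-symmetric operators it is false, and we find the exact order of the loss. The intrinsic HWI inequality holds with explicit constants, and in positive curvature Wang's Poincar\'e constant is also a log-Sobolev constant.
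\end{abstract}

\section{Introduction}

A lower bound on the Bakry-Emery curvature \cite{BE} gives a log-Sobolev inequality for the transition probabilities of an elliptic diffusion, and the HWI inequality \cite{OV} for its reversible measure. Neither involves the dimension. This paper studies the same two inequalities for subelliptic diffusions.

Let $L=\sum_{i=1}^nX_i^2+X_0$ on a connected manifold $M$, where the vector fields are smooth and $X_1,\dots,X_n$ are bracket generating. Let $P_t$ be the diffusion semigroup and $\GG(f)=\GG^{(0)}(f)=\sum_{i=1}^n(X_if)^2$. Let $\GG^{(1)},\dots,\GG^{(l)}$ be further square fields, that is, smooth non-negative quadratic forms in $\mathrm df$, such that $\tilde\GG=\sum_{i=0}^l\GG^{(i)}$ is elliptic. Put
$$\GG_2^{(i)}(f)=\tfrac12L\GG^{(i)}(f)-\GG^{(i)}(f,Lf),\qquad \GG_2=\GG_2^{(0)}.$$
The generalized curvature condition of \cite{W} is
\begin{equation}\label{GC}
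\GG_2+\sum_{i=1}^lr_i\GG_2^{(i)}\ge\sum_{i=0}^lK_i(r_1,\dots,r_l)\GG^{(i)},\qquad r_1,\dots,r_l>0,
\end{equation}
with continuous $K_i$. Its basic case, with $l=1$ and $\GG^{(1)}=\GG^Z$, is the condition CD$(\rho_1,\rho_2,\kappa,\infty)$ of Baudoin and Garofalo \cite{BG}:
\begin{equation}\label{CD}
\GG_2+r\GG_2^Z\ge\Big(\rho_1-\frac\kappa r\Big)\GG+\rho_2\GG^Z,\qquad r>0,
\end{equation}
where $\rho_1\in\R$, $\rho_2>0$ and $\kappa\ge0$. In this case we write
$$m=\frac\kappa{\rho_2},\qquad\alpha=\frac m{1+m}\in[0,1).$$
Throughout the paper we work under the assumption of \cite{W}.

\paragraph{(A)} \emph{Condition \eqref{GC} holds, and there is a smooth $W\ge1$ with compact sublevel sets such that $LW\le CW$ and $\tilde\GG(W)\le CW^2$ for some constant $C$.}

\medskip
As in \cite{BB,W}, entropy estimates also use
\begin{equation}\label{EX}
\GG^{(i)}(\GG(f),f)=\GG(\GG^{(i)}(f),f),\qquad1\le i\le l,\ f\in C^\infty(M).
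\end{equation}
Let $\C$ be the class of bounded smooth $f$ with $\tilde\GG(f)$ bounded, and let $\C_+=\{f\in\C:\inf f>0\}$. For a Markov operator or probability measure $P$ put
$$\Ent_P(f)=P(f\log f)-(Pf)\log Pf,\qquad\Var_P(f)=Pf^2-(Pf)^2.$$
We write $\I^{(i)}(f)=\GG^{(i)}(f)/f$, and likewise $\I$ and $\I^Z$.

The entropy part of \cite[Theorem 1.1]{W} is the following. Assume \eqref{EX}. Let $b_0,\dots,b_l\in C^1([0,t])$ be positive on $(0,t)$, and put $\beta_i=b_i'+2b_0K_i(b_1/b_0,\dots,b_l/b_0)$. If $\beta_i\ge0$ for $i\ge1$ and $c_b:=-\inf\beta_0<\infty$, then
\begin{equation}\label{WT}
\sum_{i=0}^lb_i(0)\I^{(i)}(P_tf)\le\sum_{i=0}^lb_i(t)P_t\I^{(i)}(f)+c_b\Ent_{P_t}(f),\qquad f\in\C_+.
\end{equation}
An inequality is called intrinsic if only $\GG$ appears on its right-hand side. Deriving intrinsic semigroup log-Sobolev and HWI inequalities from generalized curvature conditions was left open in \cite[Section 1]{W}. The following is known.

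\begin{enumerate}
\item[(a)] They cannot be obtained by choosing the weights in \eqref{WT}. Under \eqref{CD} with $\kappa>0$, the requirement $b_1(t)=0<b_0(t)$ forces $c_b=\infty$. The HWI inequality of Baudoin and Bonnefont \cite{BB} and their log-Sobolev inequality \cite[Theorem 1.3]{BB} both contain $\GG^Z(f)$. Their intrinsic log-Sobolev inequality for the invariant measure uses Gaussian integrability of the distance.
\item[(b)] On the Heisenberg group, intrinsic gradient bounds are due to Driver and Melcher \cite{DM} and H.-Q. Li \cite{Li}. Baudoin and Yang \cite{BY} have recently deduced $\sqrt{\GG(P_tf)}\le Ce^{Ct}P_t\sqrt{\GG(f)}$, and hence the semigroup log-Sobolev inequality, from a Li-Yau inequality. This covers all Carnot groups, and symmetric operators satisfying CD$(\rho_1,\rho_2,\kappa,d)$ with $d<\infty$. Their constants depend on the dimension, and their hypothesis implies uniform local volume doubling. It therefore does not cover \eqref{CD}.
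\item[(c)] Dimension-free constants have been obtained by tensorization and projection for products of model spaces and their quotients, such as non-isotropic Heisenberg groups \cite{GL,BGS}.
\end{enumerate}

Our main result removes the term $P_t\I^Z(f)$ from \eqref{WT} in the presence of transverse symmetries.

\paragraph{(T)} \emph{A connected Lie group $G$ of dimension $k\ge1$ with a bi-invariant metric (for instance $\R^k$ or a compact group) acts smoothly on $M$ and preserves $L$. Moreover $l=1$ and $\GG^Z(f)=\sum_{j=1}^k(Z_jf)^2$, where the $Z_j$ are the vector fields induced by an orthonormal basis of the Lie algebra.}

\medskip
Condition (T) implies \eqref{EX}; see Lemma \ref{L2.1}. It does not require $L$ to be symmetric with respect to a measure.

\begin{thm}\label{T1}
Assume {\bf(A)}, \eqref{CD} and {\bf(T)}, and let $t>0$. There is a constant $C$, depending only on $m$ and $\rho_1^-t$, such that for all $f\in\C_+$:
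\begin{enumerate}
\item[$(1)$] $\Ent_{P_t}(f)\le Ck^m\,t\,P_t\I(f)$.
\item[$(2)$] $\I(P_tf)+\rho_2t\,\I^Z(P_tf)\le Ck^mP_t\I(f)$.
\item[$(3)$] $\GG(P_tf)+\rho_2t\,\GG^Z(P_tf)\le Ck^mP_t\GG(f)$.
\end{enumerate}
\end{thm}

For the invariant measure no group is needed, and no dimension of any kind appears.

\paragraph{(S)} \emph{$L$ is symmetric with respect to a probability measure $\mu$ with smooth positive density, and \eqref{EX} holds.}

\medskip
Let $\mathbb W_2$ be the $L^2$-Wasserstein distance for the Carnot-Carath\'eodory distance $\rho$ of $\GG$.

\begin{thm}\label{T2}
Assume {\bf(A)} and {\bf(S)}.
\begin{enumerate}
\item[$(1)$] Put $r_0=1$. If $\lambda:=\sup_{r_1,\dots,r_l>0}\min_{0\le i\le l}K_i(r_1,\dots,r_l)/r_i>0$, then
$$\Ent_\mu(f^2)\le\frac2\lambda\,\mu(\GG(f)),\qquad f\in C_0^1(M).$$
Under \eqref{CD} with $\rho_1>0$ one has $\lambda=\rho_1\rho_2/(\rho_2+\kappa)$.
\item[$(2)$] Under \eqref{CD}, for every $f\in\C_+$ with $\mu(f)=1$,
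$$\Ent_\mu(f)\le\sqrt{1+2m}\;\mathbb W_2(f\mu,\mu)\sqrt{\mu(\I(f))}+\frac{1+\alpha}2\,\rho_1^-\,\mathbb W_2(f\mu,\mu)^2.$$
\end{enumerate}
\end{thm}

The constant $\lambda$ is the Poincar\'e constant of \cite[Section 3.3]{W}. Under \eqref{CD}, part (1) is the log-Sobolev inequality of \cite[Theorem 1.3]{BB} with the $\GG^Z$ term deleted. For $\kappa=0$ and $\rho_1\le0$, part (2) has exactly the constants of Otto and Villani.

The last result shows that (T) cannot be replaced by \eqref{EX} in Theorem \ref{T1}. So, under the hypotheses of \cite{W} alone, the answer to the semigroup question is negative.

\begin{thm}\label{T3}
For any $\rho_1\in\R$ and $\rho_2,\kappa>0$ there are $L$ and $\GG^Z$ on $\R^2$ satisfying {\bf(A)}, \eqref{CD} and \eqref{EX}, with the following property. For every $t>0$, the least constant $C=C(t,r)$ in each of the inequalities
\begin{gather*}
\GG(P_tf)\le CP_t\big(\GG(f)+r\GG^Z(f)\big),\qquad\Var_{P_t}(f)\le CP_t\big(\GG(f)+r\GG^Z(f)\big),\\
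\Ent_{P_t}(f)\le CP_t\big(\I(f)+r\I^Z(f)\big),\qquad f\in\C_+,
\end{gather*}
is infinite for $r=0$, and is of exact order $r^{-\alpha}$ as $r\downarrow0$.
\end{thm}

We do not know whether the factor $k^m$ in Theorem \ref{T1} is needed, or whether (S) may replace (T) there. We do not obtain a dimension-free form of the first-power gradient bound in (b).

In Section 2 the auxiliary square fields are moved into the generator. Theorem \ref{T1} is proved in Section 3 by removing the added noise one scale at a time. Section 4 proves Theorem \ref{T2}. Section 5 gives examples, including that of Theorem \ref{T3}.

\section{Derivative inequalities}

\subsection{Consequences of \eqref{WT}}

By \cite[Lemma 2.1]{W}, $\tilde\GG(P_sf)$ is bounded on $[0,t]\times M$ for $f\in\C$. Assume \eqref{CD} and \eqref{EX}. The weights $b_0=t-s$ and $b_1=\rho_2(t-s)^2$ give the reverse inequality of \cite{BB},
\begin{equation}\label{REV}
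t\GG(P_tg)+\rho_2t^2\GG^Z(P_tg)\le(1+2m+2\rho_1^-t)(P_tg)\Ent_{P_t}(g).
\end{equation}
By hypoellipticity and approximation it holds for all bounded measurable $g\ge0$.

Next, for $r>0$ let
$$R(s)=r+2(\kappa+\rho_2)(t-s),\qquad b_0(s)=e^{2\rho_1^-s}\big(R(0)/R(s)\big)^\alpha,\qquad b_1=Rb_0.$$
Then $\beta_0=2\rho_1^+b_0\ge0$ and $\beta_1=2\rho_1^-b_1\ge0$. With $\Lambda=e^{2\rho_1^-t}(1+2(\kappa+\rho_2)t/r)^\alpha$ we get, for $f\in\C_+$,
\begin{equation}\label{ENL}
\I(P_tf)\le\Lambda P_t\big(\I(f)+r\I^Z(f)\big),\qquad\Ent_{P_t}(f)\le t\Lambda P_t\big(\I(f)+r\I^Z(f)\big).
\end{equation}
The second inequality follows from the first, since $\Ent_{P_t}(f)=\int_0^tP_{t-s}\I(P_sf)\dd s$ and $\Lambda$ increases with $t$.

We shall use the cut-off functions $\chi_j=h(j^{-1}\log W)$, where $h\in C_0^\infty(\R)$, $0\le h\le1$ and $h=1$ on $[0,1]$. They have compact support, $\chi_j\to1$, and $\|\tilde\GG(\chi_j)\|_\infty\to0$.

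\subsection{An enlarged generator}

Under (T), let $L^{(1)}=L^Z=\sum_jZ_j^2$ and $\D=\C$. Under (S), let $L^{(i)}$ be the $\mu$-symmetric diffusion operator with square field $\GG^{(i)}$, and let $\D$ be the class of bounded smooth $f$ with $\GG(f)$ bounded. In both cases $\D_+=\{f\in\D:\inf f>0\}$.

Fix $r_1,\dots,r_l>0$, write $K_i=K_i(r_1,\dots,r_l)$, and suppose that $K_i\ge0$ for $i\ge1$. Put
$$\hat L=L+\sum_{i=1}^lr_iL^{(i)},\qquad\hat\GG=\GG+\sum_{i=1}^lr_i\GG^{(i)},$$
and let $\hat P_t$ be the diffusion semigroup of the elliptic operator $\hat L$. The next lemma reads \eqref{GC} as a curvature bound for $\hat L$ relative to $\GG$. For totally geodesic foliations this point of view is due to Baudoin and Bonnefont \cite{BB2}.

\begin{lem}\label{L2.1}
Under {\bf(T)} or {\bf(S)}, condition \eqref{EX} holds and
$$B(f):=\tfrac12\hat L\GG(f)-\GG(f,\hat Lf)=\GG_2(f)+\sum_{i=1}^lr_i\GG_2^{(i)}(f).$$
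\end{lem}

\begin{proof}
Let $Y=[L,L^{(i)}]$, an operator of order at most three. Its third-order symbol at $\mathrm df$, that is, the coefficient of $\xi^3$ in $e^{-\xi f}Ye^{\xi f}$, equals
$$2\GG(f,\GG^{(i)}(f))-2\GG^{(i)}(f,\GG(f)).$$
Under (T) we have $Y=0$, which gives \eqref{EX}. Under (S), $Y$ has order at most two by \eqref{EX}. It is real and formally skew-adjoint, so its second-order symbol vanishes too, and $Y1=0$. Thus in both cases $Y$ is a vector field, and
$$0=Y(f^2)-2fYf=4\GG_2^{(i)}(f)-4\big\{\tfrac12L^{(i)}\GG(f)-\GG(f,L^{(i)}f)\big\}.\qedhere$$
\end{proof}

The chain rule and \eqref{EX} give
$$B(\Phi(u))=\Phi'(u)^2B(u)+\Phi'(u)\Phi''(u)\hat\GG(u,\GG(u))+\Phi''(u)^2\GG(u)\hat\GG(u).$$
For $f\in\D$, the function $u_s=\hat P_sf$ is smooth on $[0,\infty)\times M$. Let $\psi$ be smooth and positive on the range of $u$, and take $\Phi'=1/\psi$. Then
\begin{equation}\label{SUB}
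\begin{split}
(\hat L-\pp_s)\frac{\GG(u)}{\psi(u)}&=2\psi(u)B(\Phi(u))-\frac{\psi''(u)}{\psi(u)^2}\GG(u)\hat\GG(u)\\
&\ge2\sum_{i=0}^lK_i\frac{\GG^{(i)}(u)}{\psi(u)}-\frac{\psi''(u)}{\psi(u)^2}\GG(u)\hat\GG(u).
\end{split}
\end{equation}

\begin{lem}\label{L2.2}
Under {\bf(T)} or {\bf(S)}, the $\hat L$-diffusion is non-explosive, $\hat P_s\D\subset\D$, and $\GG(\hat P_sf)$ is bounded on $[0,t]\times M$ for $f\in\D$ and $t>0$.
\end{lem}

\begin{proof}
(i) Assume (T). Let $\gamma_r$ be the heat kernel measure of the Laplacian of $G$, and put
$$Q_rf(x)=\int_Gf(gx)\,\gamma_r(\mathrm dg).$$
This is the Markov semigroup of $L^Z$. As $G$ preserves $L$, the semigroups $P$ and $Q$ commute, $\hat P_s=Q_{r_1s}P_s$, and $\GG(Q_rf)\le Q_r\GG(f)$. Since $\gamma_r$ is invariant under conjugation, $\hat P_s$ commutes with the action of $G$. Hence
\begin{equation}\label{ZP}
Z_j\hat P_sf=\hat P_sZ_jf,\qquad Z_jP_sf=P_sZ_jf,\qquad f\in\C.
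\end{equation}
The assertions now follow from those for $P_s$.

(ii) Assume (S). Since $\mu(\hat\GG(\chi_j))\to0$, the diffusion is recurrent, and so non-explosive. We may assume $|f|\le1$. By \eqref{SUB}, the function $F=\GG(u)/(2-u^2)$ satisfies $(\hat L-\pp_s)F\ge2K_0F+2F^2$. Let
$$V=\big(F-\|\GG(f)\|_\infty-2|K_0|\big)^+.$$
Then $V=0$ at $s=0$, and $(\hat L-\pp_s)F\ge V^2$ on $\{V>0\}$. Multiply by $\chi_j^6V$ and integrate with respect to $\mathrm ds\,\mathrm d\mu$ over $[0,t]\times M$:
$$\iint\chi_j^6V^3\le-\iint\big\{\chi_j^6\hat\GG(V)+6\chi_j^5V\hat\GG(\chi_j,V)\big\}\le9\iint\chi_j^4V^2\hat\GG(\chi_j).$$
H\"older's inequality gives $\iint\chi_j^6V^3\le9^3t\,\|\hat\GG(\chi_j)\|_\infty^3\to0$. Hence $V=0$.
\end{proof}

\begin{prp}\label{P2.3}
Assume {\bf(T)} or {\bf(S)}. Then
\begin{equation}\label{GR}
\GG(\hat P_tf)\le e^{-2K_0t}\hat P_t\GG(f),\qquad f\in\D.
\end{equation}
For $f\in\D_+$, $u_s=\hat P_sf$ and any non-negative $b\in C^1([0,t])$,
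\begin{equation}\label{MAIN}
\begin{split}
b(t)\I(u_t)+\int_0^t\hat P_{t-s}\Big\{(2K_0b-b')(s)\I(u_s)+2b(s)\sum_{i=1}^lK_i\I^{(i)}(u_s)\Big\}\dd s&\\
\le b(0)\hat P_t\I(f),&
\end{split}
\end{equation}
and
\begin{equation}\label{EID}
\Ent_{\hat P_t}(f)=\int_0^t\hat P_{t-s}\Big\{\I(u_s)+\sum_{i=1}^lr_i\I^{(i)}(u_s)\Big\}\dd s.
\end{equation}
\end{prp}

\begin{proof}
Apply It\^o's formula along the $\hat L$-diffusion, with $s$ running from $t$ down to $0$, to the functions $e^{2K_0s}\GG(u_s)$, $b(s)\I(u_s)$ and $u_s\log u_s$. For the first two use \eqref{SUB} with $\psi(u)=1$ and $\psi(u)=u$ respectively. All three functions are bounded by Lemma \ref{L2.2}, and each integrand that results is a bounded term plus a non-negative one. So we may stop on leaving $\{W<j\}$ and let $j\to\infty$, using dominated and monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Replacing $L$ by $tL$ and $\GG^Z$ by $\rho_2t^2\GG^Z$ changes $(\rho_1,\rho_2,\kappa)$ into $(t\rho_1,1,m)$. We may therefore assume
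$$t=\rho_2=1,\qquad\kappa=m,\qquad\rho_1=-K\le0.$$
The constants $c_1,c_2,\dots\ge1$ depend only on $m$ and $K$. Fix $x\in M$ and put
$$\nu_{\tau,r}(f)=P_\tau Q_rf(x).$$
For $\tau,r>0$ this is a transition probability of the elliptic operator $L+(r/\tau)L^Z$, so it has a smooth positive density.

Section 2 will give an intrinsic log-Sobolev inequality for $\nu_{\tau,r}$ with a constant of order $r^{-\alpha/2}$. To reach $r=0$ we compare $\nu_{\tau,r}$ with $\nu_{\tau,r+\delta}$. The main point is that, at some time in any interval of length $s$, this change of reference measure costs only $O(k\delta/s)$ times the entropy plus one in Fisher information. These costs can be summed over all scales.

We write $\hat P_\si=P_\si Q_{a\si}$ for the semigroup of $\hat L=L+aL^Z$, and $\gamma=K+m/a$. Use \eqref{MAIN} on $[0,\si]$ with $b(s)=e^{2\gamma(\si-s)}$, together with \eqref{EID}. By \eqref{ZP}, $\I^Z(u_\si)\le\hat P_{\si-s}\I^Z(u_s)$. We obtain, for $f\in\C_+$,
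\begin{equation}\label{STEP}
\begin{split}
\I(\hat P_\si f)+2\si\I^Z(\hat P_\si f)&\le e^{2\gamma\si}\hat P_\si\I(f),\\
\Ent_{\hat P_\si}(f)&\le(\si+a)e^{2\gamma\si}\hat P_\si\I(f).
\end{split}
\end{equation}
We also use the identity
\begin{equation}\label{CH}
\Ent_{PP'}(f)=P\Ent_{P'}(f)+\Ent_P(P'f)
\end{equation}
and the entropy inequality $\pi(\phi)\le H(\pi|\nu)+\log\nu(e^\phi)$, where $H$ is relative entropy.

\subsection{Changing the reference measure}

By \eqref{REV} there is $c_1$ such that, for bounded measurable $g\ge0$,
\begin{equation}\label{RZ}
\GG^Z(P_sg)\le c_1(P_sg)\Ent_{P_s}(g),\qquad s\in[\tfrac14,1].
\end{equation}

\begin{lem}\label{L3.1}
For $\tau\in[\frac12,1]$ and $g\in\C_+$,
$$|L^ZP_\tau g|\le c_1k\big\{\Ent_{P_\tau}(g)+P_\tau g\big\}.$$
\end{lem}

\begin{proof}
Fix $j$ and $y\in M$. Put $s=\tau/2$ and $\nu=P_s(y,\cdot)$. Applying \eqref{RZ} to $1+\vv h$ and letting $\vv\to0$ shows that $h\mapsto Z_jP_sh(y)$ is bounded in $L^2(\nu)$. Hence $Z_jP_sh(y)=\nu(Nh)$ for some $N\in L^2(\nu)$.

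Applying \eqref{RZ} to the indicators of $\{\pm N>z\}$ gives $\nu(|N|>z)\le2e^{-z^2/c_1}$ for $z>0$. Thus $\nu(e^{N^2/(2c_1)})\le3$. Let $v=P_sg$. By the entropy inequality and \eqref{RZ},
$$\nu(vN^2)\le2c_1\{\Ent_\nu(v)+\nu(v)\log3\},\qquad\nu\big((Z_jv)^2/v\big)\le c_1\nu(\Ent_{P_s}(g)).$$
By \eqref{ZP}, $Z_j^2P_\tau g(y)=\nu(NZ_jv)$. The Cauchy-Schwarz inequality and \eqref{CH} now yield
$$|Z_j^2P_\tau g|(y)\le\frac{c_1}{\sqrt2}\big\{\Ent_{P_\tau}(g)+(\log3)P_\tau g\big\}(y).$$
Since $\log3<\sqrt2$, summing over $j$ completes the proof.
\end{proof}

\begin{lem}\label{L3.2}
Let $\tau\in[\frac12,1]$, $r,\delta>0$ and $\eta:=c_1k\delta\le\frac12$. Put $\nu=\nu_{\tau,r}$, $\tilde\nu=\nu_{\tau,r+\delta}$ and $\phi=\log(\mathrm d\tilde\nu/\mathrm d\nu)$. If $\pi$ is a probability measure with $\mathrm d\pi/\mathrm d\nu$ bounded, then $\phi\in L^1(\pi)$ and
$$|\pi(\phi)|\le2\eta\{H(\pi|\nu)+1\}.$$
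\end{lem}

\begin{proof}
We vary the exponent, as in the proof of Wang's Harnack inequality in \cite[Section 3.2]{W}. For $g\in\C_+$ and a smooth function $\beta\ge1$ on $[0,\delta]$, let
$$F(\si)=\beta(\si)^{-1}\log\nu_{\tau,r+\si}(g^{\beta(\si)}),\qquad
E(\si)=\frac{\Ent_{\nu_{\tau,r+\si}}(g^{\beta(\si)})}{\nu_{\tau,r+\si}(g^{\beta(\si)})}.$$
Lemma \ref{L3.1} and \eqref{CH} give
$$|F'-\beta'\beta^{-2}E|\le c_1k\beta^{-1}(E+1).$$
So $F'\ge-c_1k$ if $\beta(\si)=e^{c_1k\si}$, and $F'\le c_1k$ if $\beta(\si)=e^{c_1k(\delta-\si)}$. With $p=e^\eta$ this means
$$\nu(g)\le e^\eta\|g\|_{L^p(\tilde\nu)},\qquad\tilde\nu(g)\le e^\eta\|g\|_{L^p(\nu)}.$$
These bounds extend to all measurable $g\ge0$. The exponent conjugate to $p$ is at least $1/\eta$, so by duality
$$\nu(e^{\phi/\eta})\le e,\qquad\tilde\nu(e^{-\phi/\eta})\le e.$$
In particular $\nu(e^{-\phi})=\tilde\nu(e^{-2\phi})<\infty$, and $\phi\in L^1(\nu)$. The entropy inequality gives
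$$\pi(\phi)\le\eta\{H(\pi|\nu)+1\},\qquad-\pi(\phi)\le\eta\{H(\pi|\tilde\nu)+1\}.$$
It remains to use $H(\pi|\tilde\nu)=H(\pi|\nu)-\pi(\phi)$ and $\eta\le\frac12$.
\end{proof}

\begin{lem}\label{L3.3}
Let $a,s,\delta>0$, $\frac12+s\le\tau\le1$, $r>as$ and $\eta:=c_1k\delta\le\frac12$. Let $f\in\C_+$ with $\nu_{\tau,r}(f)=1$. For $\si\in[0,s]$ put
$$\nu^\si=\nu_{\tau-\si,\,r-a\si},\quad\tilde\nu^\si=\nu_{\tau-\si,\,r-a\si+\delta},\quad\phi_\si=\log\frac{\mathrm d\tilde\nu^\si}{\mathrm d\nu^\si},\quad\pi^\si=(\hat P_\si f)\nu^\si.$$
Then, with $\bar H=\Ent_{\nu_{\tau,r}}(f)+1$,
$$|\pi^\si(\phi_\si)|\le2\eta\bar H,\qquad\int_0^s\pi^\si(\GG(\phi_\si))\dd\si\le4\eta\bar H.$$
\end{lem}

\begin{proof}
Since $\nu^\si\hat P_\si=\nu_{\tau,r}$, each $\pi^\si$ is a probability measure, and $H(\pi^\si|\nu^\si)+1\le\bar H$ by \eqref{CH}. So the first bound is Lemma \ref{L3.2}.

Take densities and adjoints with respect to a fixed smooth positive measure. The densities $p_\si,\tilde p_\si$ of $\nu^\si,\tilde\nu^\si$ are smooth positive solutions of $\pp_\si p=-\hat L^*p$. Run the $\hat L$-diffusion for time $s$ from the law $\nu^s$, and let $(Y_\si)_{0\le\si\le s}$ be its time reversal. If $\hat p$ is the heat kernel of $\hat L$, the transition density of $Y$ from $(\si,y)$ to $(\si',z)$ is $p_{\si'}(z)\hat p_{\si'-\si}(z,y)/p_\si(y)$. This is a Doob transform of the minimal heat kernel of $\hat L^*$. Hence $Y$ is the diffusion with generator
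$$\mathcal A_\si g=p_\si^{-1}\big\{\hat L^*(p_\si g)-g\hat L^*p_\si\big\},$$
whose square field is $\hat\GG$.

Now weight the law of $Y$ by $f(Y_0)$. This changes only its initial distribution, and $Y_\si$ then has law $\pi^\si$. Since $e^\phi=\tilde p/p$, we have
$$(\pp_\si+\mathcal A_\si)e^\phi=0,\qquad(\pp_\si+\mathcal A_\si)\phi=-\hat\GG(\phi).$$
In particular $e^{\phi_\si(Y_\si)}$ is a positive supermartingale. Let $T_j$ be the minimum of $s$ and the exit time of $Y$ from $\{W<j\}$. Jensen's inequality gives $\E\phi_{T_j}(Y_{T_j})\ge\E\phi_s(Y_s)$. By It\^o's formula,
$$\E\int_0^{T_j}\hat\GG(\phi_\si)(Y_\si)\dd\si=\E\phi_0(Y_0)-\E\phi_{T_j}(Y_{T_j})\le\pi^0(\phi_0)-\pi^s(\phi_s)\le4\eta\bar H.$$
Let $j\to\infty$ and use $\GG\le\hat\GG$.
\end{proof}

\subsection{Induction on scales}

Let $\vv\in(0,\frac14]$ satisfy $\Theta:=c_1k\vv\le1$; it is fixed in (iii) below. For $n\ge0$ put
$$a_n=2^{-n}\vv,\qquad s_n=4^{-n}\vv,\qquad r_n=2a_ns_n,\qquad\tau_n=\tfrac12+\sum_{j=1}^ns_j<1.$$
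We shall find bounded sequences $A_n,B_n\ge1$ such that
\begin{equation}\label{HN}
\Ent_{\nu_{\tau,r}}(f)+1\le A_n\nu_{\tau,r}(\I(f))+B_n,\qquad\tau\in[\tau_n,1],\ r\in[r_n,2r_n],
\end{equation}
for all smooth $f>0$ with $\nu_{\tau,r}(f)=1$. At each stage it suffices to treat $f\in\C_+$. Indeed, one may then apply \eqref{HN} to the normalization of $f_j=\chi_j^2f+1/j$, note that $\I(f_j)\le4\GG(\chi_j\sqrt f)$, and use Fatou's lemma.

\medskip
(i) \emph{The case $n=0$.} Take $a=r/\vv\in[2\vv,4\vv]$, so that $\gamma\vv\le K+m$ and $P_\tau Q_r=P_{\tau-\vv}\hat P_\vv$. By \eqref{CH},
$$\Ent_{\nu_{\tau,r}}(f)=P_{\tau-\vv}\Ent_{\hat P_\vv}(f)(x)+\Ent_{P_{\tau-\vv}}(\hat P_\vv f)(x).$$
Bound the first term by \eqref{STEP}. Bound the second by \eqref{ENL}, with $\vv$ in place of $r$, followed by \eqref{STEP}. This proves \eqref{HN} with
$$A_0=c_2\vv^{-\alpha},\qquad B_0=1.$$

(ii) \emph{From $n-1$ to $n$.} Apply Lemma \ref{L3.3} with $a=a_n$, $s=s_n$ and $\delta=r_{n-1}=16a_ns_n$. Then
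$$\eta=16\Theta2^{-n}s_n\le\Theta2^{-n}\le\tfrac12,\qquad e^{2\gamma s_n}\le e_n:=\exp\big[2(K+m)2^{-n}\big].$$
So there is $\si\in[0,s_n]$ with
$$\pi^\si(\GG(\phi_\si))\le64\,\Theta2^{-n}\bar H.$$
Write $I=\nu_{\tau,r}(\I(f))$, and let $\tilde f=e^{-\phi_\si}\hat P_\si f$ be the density of $\pi^\si$ with respect to $\tilde\nu^\si$. By Young's inequality and \eqref{STEP},
\begin{align*}
\tilde\nu^\si(\I(\tilde f))&=\pi^\si\big(\GG(\log\hat P_\si f-\phi_\si)\big)\\
&\le(1+2^{-n/2})\,\nu^\si(\I(\hat P_\si f))+(1+2^{n/2})\,\pi^\si(\GG(\phi_\si))\\
&\le(1+2^{-n/2})e_nI+128\,\Theta2^{-n/2}\bar H.
\end{align*}
By \eqref{CH}, \eqref{STEP} and Lemma \ref{L3.3},
\begin{align*}
\Ent_{\nu_{\tau,r}}(f)&=\nu^\si\big(\Ent_{\hat P_\si}(f)\big)+\Ent_{\tilde\nu^\si}(\tilde f)+\pi^\si(\phi_\si)\\
&\le2^{-n}e_nI+\Ent_{\tilde\nu^\si}(\tilde f)+2\Theta2^{-n}\bar H.
\end{align*}
We have $\tau-\si\ge\tau_{n-1}$ and $r-a_n\si+\delta\in[r_{n-1},2r_{n-1}]$. So the induction hypothesis applies to $\tilde\nu^\si$ and $\tilde f$. As $A_{n-1}\ge1$, we obtain
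$$\bar H\le(1+c_32^{-n/2})A_{n-1}I+B_{n-1}+d_n\bar H,\qquad d_n:=130\,\Theta A_{n-1}2^{-n/2}.$$
Since $\bar H<\infty$, if $d_n<1$ then \eqref{HN} holds with
$$A_n=\frac{1+c_32^{-n/2}}{1-d_n}A_{n-1},\qquad B_n=\frac{B_{n-1}}{1-d_n}.$$

(iii) \emph{Choice of $\vv$.} Let $c_4=\prod_{n\ge1}(1+c_32^{-n/2})$. Because $\alpha<1$, we can define $\vv$ by
$$c_4\Theta A_0=c_1c_2c_4k\,\vv^{1-\alpha}=10^{-4}.$$
Then $\vv\le\Theta\le10^{-4}$. If $A_j\le2c_4A_0$ for all $j<n$, then $d_1+\dots+d_n\le\frac14$, so $A_n\le\frac43c_4A_0$ and $B_n\le\frac43$. Since $\alpha/(1-\alpha)=m$, it follows that for all $n$
$$A_n\le A:=2c_4A_0=c_5k^m,\qquad B_n\le\tfrac43.$$

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\nu=P_1(x,\cdot)$. In \eqref{HN} take $\tau=1$, $r=r_n$ and $f$ proportional to $g^2+1/j$. The measures $\nu_{1,r_n}$ converge weakly to $\nu$. Letting $n\to\infty$ and then $j\to\infty$ gives
\begin{equation}\label{DEF}
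\Ent_\nu(g^2)\le4A\,\nu(\GG(g))+\tfrac13\nu(g^2),\qquad g\in\C.
\end{equation}

The defect is removed in the standard way. Let $g_0$ be a median of $g$. By smoothing, \eqref{DEF} applies to $g_\pm=(g-g_0)^\pm$. Each of these vanishes on a set of measure at least $\frac12$, so $\Ent_\nu(g_\pm^2)\ge(\log2)\nu(g_\pm^2)$. Since $\log2-\frac13>\frac13$,
$$\Var_\nu(g)\le\nu(g_+^2)+\nu(g_-^2)\le12A\,\nu(\GG(g)).$$
Rothaus' inequality \cite[Lemma 5.1.4]{BGL} states that
$$\Ent_\nu(g^2)\le\Ent_\nu\big((g-\nu(g))^2\big)+2\Var_\nu(g).$$
With \eqref{DEF} it yields $\Ent_\nu(g^2)\le32A\,\nu(\GG(g))$. Taking $g=\sqrt f$ proves (1).

Assertion (2) follows from (1) and \eqref{REV}. For (3), apply (2) to $1+\xi f$ and let $\xi\to0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{The log-Sobolev inequality}

Choose $r_1,\dots,r_l$ with $\lambda':=\min_{0\le i\le l}K_i/r_i>0$. Taking $b\equiv1/(2\lambda')$ in \eqref{MAIN} and using \eqref{EID}, we get
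$$\Ent_{\hat P_t}(f)\le\frac1{2\lambda'}\hat P_t\I(f),\qquad f\in\D_+.$$
Integration against $\mu$ gives
$$\Ent_\mu(f)-\Ent_\mu(\hat P_tf)\le\frac1{2\lambda'}\mu(\I(f)).$$
Since $\hat L$ is elliptic and $M$ is connected, $\hat P_tf\to\mu(f)$ in $L^2(\mu)$, so $\Ent_\mu(\hat P_tf)\to0$. Let $\lambda'\to\lambda$, and apply the result to $f^2+\vv$ with $f\in C_0^\infty(M)$ and $\vv\downarrow0$. By approximation this proves (1).

\subsection{The HWI inequality}

We follow the semigroup scheme of Bobkov, Gentil and Ledoux \cite{BoGL}, using $\hat L$ with a time-dependent parameter. We may assume $\rho_1=-K\le0$.

Let $r(\cdot)$ be a positive step function on $[0,t]$, and let $\hat P_{s,s'}$ be the transition operators of the diffusion generated by $L+r(s)L^{(1)}$. They and their adjoints in $L^2(\mu)$ are finite products of the semigroups of Section 2, so they preserve $\D$ and $\D_+$. Put
$$K_0(s)=-K-\frac\kappa{r(s)},\qquad\omega(s)=\exp\Big[2\int_0^sK_0(u)\dd u\Big],\qquad\Omega=\int_0^t\omega(s)\dd s.$$

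\begin{lem}\label{L4.1}
For $f\in\D_+$ with $\mu(f)=1$,
$$\Ent_\mu(\hat P_{0,t}^*f)\le\frac{\mathbb W_2(f\mu,\mu)^2}{4\Omega}.$$
\end{lem}

\begin{proof}
For $g\in\D_+$ let $w_s=\log\hat P_{s,t}g$ and $U_s=\hat P_{0,s}w_s$. By It\^o's formula and \eqref{GR},
$$U_{s'}-U_s\le-\int_s^{s'}\hat P_{0,u}\GG(w_u)\dd u\le-\int_s^{s'}\omega(u)\GG(U_u)\dd u,\qquad s<s'.$$
The function $U$ is continuous on $[0,t]\times M$. By interior parabolic estimates, its space differential is continuous on $(0,t]\times M$.

Take a horizontal curve $(y_s)_{0\le s\le t}$ of length $\ell$ from $y$ to $x$, with speed $\ell\omega(s)/\Omega$. Summing increments over partitions of $[0,t]$ and refining gives
$$U_t(x)-U_0(y)\le\int_0^t\omega(s)\Big\{\frac\ell\Omega\sqrt{\GG(U_s)}-\GG(U_s)\Big\}(y_s)\dd s\le\frac{\ell^2}{4\Omega}.$$
Hence
$$\hat P_{0,t}\log g(x)\le\log\hat P_{0,t}g(y)+\frac{\rho(x,y)^2}{4\Omega}.$$
Take $g=\hat P_{0,t}^*f$ and integrate against a coupling of $f\mu$ and $\mu$. The left-hand side becomes $\Ent_\mu(g)$, and $\mu(\log\hat P_{0,t}g)\le0$ by Jensen's inequality.
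\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Fix $m'>m$ and $t'>t$, and let
$$b(s)=(1+m')\int_0^{t'-s}e^{2Ku}\dd u,\qquad s\in[0,t].$$
Then $b'=-2Kb-(1+m')$. As $b$ is continuous and positive and $m'>\kappa/\rho_2$, there is a positive step function $r(\cdot)$ with
$$r\le2\rho_2b,\qquad2\kappa b/r\le m'.$$
For this choice $2K_0b-b'\ge1$.

Apply \eqref{MAIN} and \eqref{EID} to the flow $s\mapsto\hat P_{0,s}^*f$ on each interval where $r$ is constant. Integrate against $\mu$ and add the results. This gives
\begin{equation}\label{DROP}
\Ent_\mu(f)-\Ent_\mu(\hat P_{0,t}^*f)\le b(0)\mu(\I(f)).
\end{equation}
Since $b(s)\ge(1+m')(t'-s)$, we also have
$$\omega(s)\ge e^{-2Ks}(1-s/t')^{m'/(1+m')}.$$
Put $T=\int_0^te^{2Ku}\dd u$. By Chebyshev's inequality for two non-increasing functions,
$$\int_0^te^{-2Ks}(1-s/t)^\alpha\dd s\ge\frac1{1+\alpha}\int_0^te^{-2Ks}\dd s=\frac{T}{(1+\alpha)(1+2KT)}.$$
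Combine \eqref{DROP} with Lemma \ref{L4.1}, and let $m'\downarrow m$ and $t'\downarrow t$:
$$\Ent_\mu(f)\le(1+m)T\mu(\I(f))+(1+\alpha)\Big(\frac1{4T}+\frac K2\Big)\mathbb W_2(f\mu,\mu)^2.$$
Here $T$ takes every positive value. Minimize over $T$ and use $(1+m)(1+\alpha)=1+2m$.
\end{proof}

\section{Examples}

\subsection{Operators with transverse symmetries}

The sub-Laplacian of a compact Sasakian manifold of dimension $2n+1$, with horizontal Tanaka-Webster Ricci curvature at least $\rho_1$, satisfies \eqref{CD} with $\kappa=1$ and $\rho_2=n/2\ge\frac12$; see \cite{BG}. The Reeb flow gives (T) with $k=1$. So Theorem \ref{T1}(1) holds with a constant depending only on $\rho_1^-t$, uniformly over all such manifolds and all $n$.

A Carnot group of step two satisfies \eqref{CD} with $\rho_1=0$ \cite{BG}. The second layer gives (T), and $W=1+|x|^4+|z|^2$ in exponential coordinates gives (A). The constants in Theorem \ref{T1} then depend only on $\kappa/\rho_2$ and the dimension of the second layer.

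Finally, let $L=\pp_x^2-cx\pp_x+x^2\pp_y^2$ on $\R^2$ and $Z=\pp_y$. By \cite[Section 4.1]{W}, (A) and \eqref{CD} hold with $(\rho_1,\rho_2,\kappa)=(-|c|,1,4)$, so Theorem \ref{T1} applies. For $c\ne0$ the symmetrizing measure $e^{-cx^2/2}\dd x\dd y$ is not uniformly locally doubling, so the results of \cite{BY} do not.

\subsection{Proof of Theorem \ref{T3}}

The upper bounds $C(t,r)=O(r^{-\alpha})$ follow from \eqref{ENL} and its linearization. For the lower bounds we may assume $(\rho_1,\rho_2,\kappa)=(\frac12,1,m)$, by the scaling of Section 3 and because \eqref{CD} weakens as $\rho_1$ decreases.

For smooth positive functions $a,q$ on $\R$, consider
$$L=\pp_x^2-x\pp_x+a(x)\pp_z^2-\big(q(x)z+z^3\big)\pp_z,\qquad\GG(f)=f_x^2+af_z^2,\qquad\GG^Z(f)=f_z^2.$$
Condition \eqref{EX} is immediate. Started far from the origin, the coordinate $x$ is an almost deterministic clock. We arrange that $a$ almost vanishes when this clock shows time $t$.

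\medskip
(i) \emph{The curvature condition.} Direct calculation gives
\begin{align*}
\GG_2(f)&=f_{xx}^2+2af_{xz}^2+a^2f_{zz}^2+2a'f_zf_{xz}-a'f_xf_{zz}+f_x^2+q'zf_xf_z\\
&\qquad+\big\{\tfrac12(a''-xa')+a(q+3z^2)\big\}f_z^2,\\
\GG_2^Z(f)&=f_{xz}^2+af_{zz}^2+(q+3z^2)f_z^2.
\end{align*}
Completing the squares in $f_{xz}$, $f_{zz}$ and $zf_z$, we get
$$\GG_2(f)+r\GG_2^Z(f)\ge\Big(1-\frac{a'^2}{4a^2}-\frac{q'^2}{12a}\Big)f_x^2+\Big(\frac{a''-xa'}2-\frac{a'^2}{2a}+aq+rq\Big)f_z^2.$$
As $rq+ma/r\ge2\sqrt{maq}$, condition \eqref{CD} holds provided
\begin{equation}\label{C1}
\frac{a'^2}{4a^2}+\frac{q'^2}{12a}\le\frac12,\qquad\frac{a''-xa'}2-\frac{a'^2}{2a}+aq+2\sqrt{maq}\ge1+\frac a2.
\end{equation}
We shall also require
\begin{equation}\label{C2}
|a'(x)|+|q'(x)|\le(1+|x|)^{-1/2}.
\end{equation}
Then (A) holds with $W=1+x^2+z^2$.

\medskip
(ii) \emph{The coefficients.} Let $c=2/\alpha$ and $\beta=(1-\alpha)/2$, so that
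$$-\frac c2+c\beta+2\sqrt{mc\beta}=1.$$
For each $n\ge1$ there are smooth positive functions $a_n,q_n$ on $\R$, equal to $1$ and $2$ respectively outside a compact interval $J_n\supset[0,n]$, such that
$$a_n(\theta)=c(\theta+2^{-n}),\qquad q_n(\theta)=2+\frac\beta{\theta+2^{-n}},\qquad\theta\in[0,n],$$
and
\begin{equation}\label{C3}
-\tfrac12a_n'+a_nq_n+2\sqrt{ma_nq_n}>1+\tfrac12a_n\qquad\text{on }\R.
\end{equation}
Indeed, \eqref{C3} holds for the prescribed values on $[0,n]$, and for the constants $1$ and $2$. Take any smooth positive extensions equal to these constants near infinity. The set where \eqref{C3} fails is compact and disjoint from $[0,n]$, and it suffices to add a large bump to $q_n$ there.

Choose $R_n\ge4^{n+2}$ so that the intervals $\{R_ne^\theta:\theta\in J_n\}$ are disjoint and tend to infinity. On the $n$th interval set
$$a(x)=a_n(\theta),\qquad q(x)=q_n(\theta),\qquad\theta=\log(x/R_n).$$
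Elsewhere set $a=1$ and $q=2$. On the $n$th interval $xa'(x)=a_n'(\theta)$, while $a'$, $q'$ and $a''$ are $O(1/R_n)$ as $R_n\to\infty$ with $n$ fixed. Since \eqref{C3} is strict, \eqref{C1} and \eqref{C2} hold if each $R_n$ is large enough.

\medskip
(iii) \emph{The lower bounds.} Fix $t>0$ and $n\ge t$. Below, $c_t$ denotes positive constants independent of $n$ and $r$. Start the diffusion $(x_s,z_s)$ at $o_n=(R_ne^t,0)$. For $s\le t$, the variable $x_s$ is Gaussian with mean $\bar x_s=R_ne^{t-s}\ge R_n$ and variance at most $1$. By \eqref{C2},
$$|a(x)-a(\bar x)|+|q(x)-q(\bar x)|\le4|x-\bar x|/\sqrt{\bar x},\qquad x\in\R,\ \bar x>0;$$
to see this, treat $|x-\bar x|\le\bar x/2$ and its complement separately. So $\E a(x_s)$ and $\E q(x_s)$ differ from $a_n(t-s)$ and $q_n(t-s)$ by at most $2^{-n}$. Therefore
$$\E a(x_t)\le(c+1)2^{-n},\qquad\int_0^t\E q(x_s)\dd s\le3t+\beta\log(1+2^nt),$$
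and by It\^o's formula $\E z_s^2\le2\int_0^t\E a(x_u)\dd u\le2t\{c(t+1)+1\}$.

The derivative of $z_t$ with respect to its initial value is
$$D=\exp\Big[-\int_0^t\big(q(x_s)+3z_s^2\big)\dd s\Big]\le1,$$
and Jensen's inequality gives $\E D\ge c_t2^{-n\beta}$.

Take $h\in C_0^\infty(\R)$ with $h=1$ near $0$. Let $f_j(x,z)=z\,h(z/j)\,h(x/j^2)$, plus a constant that makes $f_j\in\C_+$. Then $\pp_zf_j\to1$ boundedly and $\pp_xf_j\to0$ uniformly. So for $0\le r\le2^{-n}$,
\begin{gather*}
\lim_{j\to\infty}\pp_zP_tf_j(o_n)=\E D\ge c_t2^{-n\beta},\\
\lim_{j\to\infty}P_t\big(\GG(f_j)+r\GG^Z(f_j)\big)(o_n)=\E a(x_t)+r\le(c+2)2^{-n}.
\end{gather*}
At $o_n$ we have $a\ge ct$, so $\GG(P_tf)\ge ct(\pp_zP_tf)^2$ there. Linearizing \eqref{REV} gives $\Var_{P_t}(f)\ge c_t(\pp_zP_tf)^2$. Moreover, the third inequality of Theorem \ref{T3} implies the second with twice the constant. Hence in all three cases
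$$C(t,r)\ge c_t2^{n(1-2\beta)}=c_t2^{n\alpha},\qquad n\ge t,\ 0\le r\le2^{-n}.$$
Thus $C(t,0)=\infty$, and $C(t,r)\ge c_tr^{-\alpha}$ for all small $r>0$.\qed

\end{document}
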